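# A short proof of weighted energy decay for the magnetic Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Komech and Kopylova on $t^{-3/2}$ decay in weighted energy norms for the three-dimensional magnetic Klein–Gordon equation. Averaging both the datum and the test vector over a unit time interval turns each matrix element of the propagator into scalar oscillatory integrals with integrable amplitudes. Two integrations by parts then give the decay at all energies at once. We also prove the resolvent bounds that are needed. The weights and the decay rate are those of the original theorem, and less regularity is required of the potentials.

## 1. The theorem

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|u\|_a=\|\langle x\rangle^a u\|_{L^2(\mathbb R^3)}$, with $\|u\|=\|u\|_0$. Let $L^2_a$ be the corresponding space, and let $H^l_a$ consist of the functions whose derivatives of order at most $l$ lie in $L^2_a$. The weighted energy space is the Hilbert space
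$$\mathcal F_a=H^1_a\oplus L^2_a .$$
Its norm is equivalent to the one used in [KK15]. Inner products are linear in the first argument.

Let $V\in L^\infty$ and $A\in W^{1,\infty}$ be real, with
$$|V(x)|+|A(x)|+|\nabla A(x)|\le C\langle x\rangle^{-\beta}\qquad\text{for some }\beta>3. \tag{1}$$
Put $D=\nabla-iA$ and
$$H=-D^2+V=-\Delta+W,\qquad W=2iA\cdot\nabla+i\operatorname{div}A+|A|^2+V.$$
The operator $H$ is self-adjoint on $H^2$ and bounded below. Its form domain is $H^1$ and its essential spectrum is $[0,\infty)$.

Fix $m>0$. Let $U(t):(\psi(0),\dot\psi(0))\mapsto(\psi(t),\dot\psi(t))$ be the group on $\mathcal F_0$ defined by
$$\ddot\psi+(H+m^2)\psi=0 .$$
We do not assume that $H+m^2$ is positive. The projection onto the continuous spectrum of the generator is $P_c=\mathbf 1_{[0,\infty)}(H)$, acting on both components.

For $\operatorname{Im}k\ge0$, let $R_0(k)$ be the operator with kernel $e^{ik|x-y|}/(4\pi|x-y|)$. As in [KK15], we assume that zero is neither an eigenvalue nor a resonance:
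$$u\in\bigcap_{b>1/2}H^2_{-b},\quad u+R_0(0)Wu=0\quad\Longrightarrow\quad u=0. \tag{2}$$
The spectral condition of [KK15] is the same statement with $L^2_{-b}$ in place of $H^2_{-b}$, so it implies (2).

**Theorem.** *Assume (1) and (2). For every $\sigma>5/2$,*
$$\|U(t)P_c\|_{\mathcal F_\sigma\to\mathcal F_{-\sigma}}\le C\langle t\rangle^{-3/2},\qquad t\in\mathbb R .$$

### Previous results

Decay of this kind goes back to Jensen and Kato [JK] for the Schrödinger equation. For the Klein–Gordon equation with $A=0$, it was proved in [KK10] and refined in [Ko].

The magnetic case is Theorem 3.1 of Komech and Kopylova [KK15]. They assume in addition that $V\in C^1$ and $A\in C^4$, with all these derivatives $O(\langle x\rangle^{-\beta})$. Theirs is the only proof I know. Related later work treats smooth metric perturbations with larger weights [BB], time-integrated estimates [DA], and the massless equation with rapidly decaying potentials [LSV].

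The proof in [KK15] imports resolvent estimates from [KK12], extends them to weighted $H^1$ data, and treats low energies by the Jensen–Kato method. The main difficulty is at high energies, where the Klein–Gordon resolvent does not decay in the energy norms. For $V=0$ they overcome it using:

- a Mourre estimate for $(-D^2+m^2)^{1/2}$;
- pseudodifferential calculus and three iterated commutators;
- the minimal escape velocity theorem of [HSS].

They then restore $V$ by a Born expansion, whose three terms are estimated separately.

### What is new

The argument of Section 2 replaces all of these propagation estimates. It shows that boundedness of the resolvent and its first two derivatives is enough, because Plancherel's theorem supplies the missing integrability. It treats $A$ and $V$ together, needs no splitting of the solution into low and high energies, and applies the resolvent only to weighted $L^2$ data. It also removes the assumptions on $\nabla V$ and on the derivatives of $A$ of orders two to four.

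Combining a time cutoff with Plancherel's theorem is a known device in local energy decay for waves; see Vodev [Vo] and [LLST]. Here we average on both sides of the propagator, so that stationary phase can be applied directly.

Section 3 proves the resolvent bounds, so that no result of [KK12] or [KK15] is used. Those bounds are essentially known, and the ideas are credited there.

### Results quoted

Besides textbook analysis, we use two classical facts, both of which also underlie the original proof.

**(A) The free resolvent** ([Ag], [JK]). If $a,b>1/2$ and $a+b>2$, then $R_0(k):L^2_a\to H^2_{-b}$ is norm continuous on $\operatorname{Im}k\ge0$, and there
$$\|\nabla R_0(k)f\|_{-b}+\langle k\rangle\|R_0(k)f\|_{-b}\le C\|f\|_a .$$

**(B) Absence of positive eigenvalues** ([KT]). Under (1), if $u\in H^2$, $\lambda>0$ and $Hu=\lambda u$, then $u=0$.

Decreasing $\sigma$ strengthens the theorem, so from now on we assume
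$$5/2<\sigma\le 1+\beta/2 .$$

## 2. Proof of the theorem

The following proposition is proved in Section 3.

**Proposition.** *The resolvent $R(k)=(H-k^2)^{-1}$ exists in a strip $0<\operatorname{Im}k<\varepsilon$. As an operator $L^2_\sigma\to H^1_{-\sigma}$, it extends norm continuously to the real axis. The extension is $C^2$ in $k\in\mathbb R$, and*
$$\|\nabla R^{(j)}(k)h\|_{-\sigma}+\langle k\rangle\|R^{(j)}(k)h\|_{-\sigma}\le C\|h\|_\sigma,\qquad j=0,1,2 .$$

Put $\omega=\omega(k)=\sqrt{k^2+m^2}$ and
$$E_\pm(k)h=\big(R(k)h,\ \pm i\omega R(k)h\big).$$
Since $\omega\le C\langle k\rangle$ and $\omega',\omega''$ are bounded, the proposition gives
$$\sup_{k\in\mathbb R}\|E^{(j)}_\pm(k)\|_{L^2_\sigma\to\mathcal F_{-\sigma}}<\infty,\qquad j=0,1,2. \tag{3}$$

The operators $U(t)P_c$ are uniformly bounded on $\mathcal F_0$ for $|t|\le1$. It therefore suffices to prove the decay for $|t|\ge1$.

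### Step 1. Averaging over a unit time interval

For every real $a$ we have the energy estimate
$$\|U(s)\Psi\|_{\mathcal F_a}\le C_a\|\Psi\|_{\mathcal F_a},\qquad |s|\le1,\quad\Psi\in\mathcal F_0\cap\mathcal F_a. \tag{4}$$
To see this, let $\rho=\min(\langle x\rangle,n)^{2a}$, so that $|\nabla\rho|\le2|a|\rho$. For data in $H^2\oplus H^1$, the quantity $e=\int\rho(|\dot\psi|^2+|\nabla\psi|^2+|\psi|^2)\,dx$ satisfies
$$\dot e=2\operatorname{Re}\int\big[\rho(1-m^2-W)\psi-\nabla\rho\cdot\nabla\psi\big]\overline{\dot\psi}\,dx .$$
Thus $|\dot e|\le C_ae$, uniformly in $n$. Gronwall's inequality, density in $\mathcal F_0$, and the limit $n\to\infty$ give (4). In particular, $U$ extends to a strongly continuous group on $\mathcal F_{-\sigma}$.

Fix unit vectors $\Psi\in\mathcal F_\sigma$ and $\Phi\in\mathcal F_{-\sigma}$. In this section, $(\cdot\mid\cdot)$ and $*$ denote the inner product and the adjoint in $\mathcal F_{-\sigma}$. We must bound $(U(t)P_c\Psi\mid\Phi)$.

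Let $\psi$ be the solution with datum $\Psi$. Choose a smooth function $\eta$ with $\eta(s)=0$ for $s\le0$ and $\eta(s)=1$ for $s\ge1$. For $0\le s\le1$ define
$$f(s)=2\eta'(s)\dot\psi(s)+\eta''(s)\psi(s),\qquad g(s)=U(-s)^*\Phi .$$
By (4), these functions are bounded and weakly continuous in $L^2_\sigma$ and $\mathcal F_{-\sigma}$ respectively, with
$$\|f(s)\|_\sigma+\|g(s)\|_{\mathcal F_{-\sigma}}\le C. \tag{5}$$

The function $\eta\psi$ solves the Klein–Gordon equation with source $f$ and zero initial data, and it equals $\psi$ for $s\ge1$. Duhamel's formula gives the first identity below. The second holds for every $Z\in\mathcal F_{-\sigma}$ by the definition of $g$:
$$\Psi=\int_0^1U(-s)(0,f(s))\,ds,\qquad (Z\mid\Phi)=\int_0^1(U(r)Z\mid g(r))\,dr .$$
The projection $P_N=\mathbf 1_{[0,N^2]}(H)$ commutes with $U$. Hence
$$(U(t)P_N\Psi\mid\Phi)=\int_0^1\!\!\int_0^1\big(U(t+r-s)P_N(0,f(s))\ \big|\ g(r)\big)\,ds\,dr. \tag{6}$$

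### Step 2. Stone's formula

By the proposition, the weighted resolvent is continuous up to both sides of $[0,\infty)$ and bounded near $0$. Stone's formula therefore reads
$$\varphi(H)P_Nh=\frac1{\pi i}\int_{-N}^N\varphi(k^2)R(k)h\;k\,dk$$
for continuous $\varphi$ and $h\in L^2_\sigma$. Take $\varphi(k^2)=\omega^{-1}\sin t\omega$ and $\varphi(k^2)=\cos t\omega$. Since $\omega'=k/\omega$, we get
$$U(t)P_N(0,h)=\sum_\pm\frac{\mp1}{2\pi}\int_{-N}^Ne^{\pm it\omega}\,\omega'\,E_\pm(k)h\,dk .$$

Insert this into (6) and integrate first in $s$ and $r$. Write $\hat f(\tau)=\int_0^1e^{-i\tau s}f(s)\,ds$, and likewise for $g$. The result is
$$(U(t)P_N\Psi\mid\Phi)=\sum_\pm\frac{\mp1}{2\pi}\int_{-N}^Ne^{\pm it\omega}\,\omega'\,\gamma_\pm(k)\,dk, \tag{7}$$
where
$$\gamma_\pm(k)=\big(E_\pm(k)\hat f(\pm\omega)\ \big|\ \hat g(\pm\omega)\big).$$

### Step 3. The amplitudes are integrable

By (5) and Plancherel's theorem for Hilbert-space-valued functions, $\hat f$, $\hat g$ and their first two derivatives have norm at most $C$ in both $L^2(d\tau)$ and $L^\infty(d\tau)$.

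It follows that $\hat f(\pm\omega(k))$, $\hat g(\pm\omega(k))$ and their first two $k$-derivatives have norm at most $C$ in $L^2(dk)$. Indeed, for $|k|\le1$ we use the $L^\infty$ bound. For $|k|\ge1$ we change variables, since $|\omega'|$ is bounded below there.

Now (3), Leibniz's rule and the Cauchy–Schwarz inequality show that $\gamma_\pm\in C^2(\mathbb R)$ and
$$\int_{\mathbb R}\big(|\gamma_\pm|+|\gamma_\pm'|+|\gamma_\pm''|\big)\,dk\le C. \tag{8}$$
In particular, $\gamma_\pm$ and $\gamma_\pm'$ vanish at infinity. Since $P_N\to P_c$ strongly in $\mathcal F_0$, we may let $N\to\infty$ in (7).

### Step 4. Two integrations by parts

Let $I_t(k)=\int_0^ke^{it\omega(\kappa)}d\kappa$, an odd function of $k$, and let $\delta=|t|^{-1/2}\le1$. The part of this integral over $0\le\kappa\le\delta$ has modulus at most $\delta$. For $\kappa\ge\delta$, the function $\omega'$ is increasing and at least $c\delta$. One integration by parts therefore bounds the rest by $2/(c\delta|t|)$. Thus
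$$\sup_k|I_t(k)|\le C|t|^{-1/2},\qquad |t|\ge1 .$$
Together with (8), this gives
$$\Big|\int_{\mathbb R}e^{\pm it\omega}\omega'\gamma_\pm\,dk\Big|
=\frac1{|t|}\Big|\int_{\mathbb R}e^{\pm it\omega}\gamma_\pm'\,dk\Big|
=\frac1{|t|}\Big|\int_{\mathbb R}I_{\pm t}\,\gamma_\pm''\,dk\Big|\le C|t|^{-3/2}.$$
By (7), $|(U(t)P_c\Psi\mid\Phi)|\le C|t|^{-3/2}$, with $C$ independent of the unit vectors $\Psi$ and $\Phi$. This proves the theorem. ∎

## 3. Proof of the proposition

Let $\alpha=\sigma-2$, so that $\alpha>1/2$ and $2\alpha+2\le\beta$. For $j=0,1,2$ put
$$X_j=L^2_{\alpha+j},\qquad Y_j=H^1_{-\alpha-j},\qquad \|u\|_{Y_j}=\|\nabla u\|_{-\alpha-j}+\langle k\rangle\|u\|_{-\alpha-j}.$$
Thus $X_2\subset X_1\subset X_0$ and $Y_0\subset Y_1\subset Y_2$. The norms on $Y_j$ for different $k$ are locally uniformly equivalent.

**Convention.** For a family of operators depending on $k$, the notation $S:X\to Y$ means that $S(k)$ is norm continuous and bounded *uniformly in $k$*. Primes denote $k$-derivatives, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.

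Our goal is $R,R',R'':X_2\to Y_2$. From (1) and (A) we have, on $\operatorname{Im}k\ge0$,
$$W:Y_j\to X_{2-j},\qquad R_0:X_0\to Y_1,\qquad R_0:X_1\to Y_0. \tag{9}$$

**Lemma 1.** *On $\operatorname{Im}k\ge0$ we have $R_0':X_1\to Y_1$ and $R_0'':X_2\to Y_2$.*

*Proof.* Taking the commutator with $x_l$ multiplies a kernel by $x_l-y_l$. The explicit kernel of $R_0$ therefore gives
$$R_0''=-\sum_l[x_l,[x_l,R_0]],\qquad \partial_lR_0'=-[x_l,kR_0],\qquad kR_0'=R_0+\sum_l[x_l,\partial_lR_0].$$
Multiplication by $x_l$ maps $X_{j+1}\to X_j$ and $Y_j\to Y_{j+1}$. Expanding the first identity and using (9), we get $R_0'':X_2\to Y_2$. In the same way, the other two identities give $\partial_lR_0',\,kR_0':X_1\to L^2_{-\alpha-1}$.

Finally, $R_0'$ has the bounded kernel $ie^{ik|x-y|}/4\pi$, and $\alpha+1>3/2$. Hence $R_0':X_1\to L^2_{-\alpha-1}$, even in the Hilbert–Schmidt norm. ∎

The next estimate is known in greater generality [EGS, CCV]. We need it only with the weight $3/2$, for which the simplest smooth Morawetz multiplier suffices (compare [Mo, FV]).

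**Lemma 2.** *There is $k_0\ge1$ such that, for $\operatorname{Im}k>0$, $|k|\ge k_0$ and $u\in H^2$,*
$$\|\nabla u\|_{-3/2}+|k|\,\|u\|_{-3/2}\le C\|(H-k^2)u\|_{3/2}.$$

*Proof.* Assume that the right side is finite and that $|k|\ge1$. Set
$$f=(-D^2-k^2)u,\qquad F=\|f\|_{3/2},\qquad p=\|Du\|_{-3/2},\qquad q=\|u\|_{-3/2}.$$
The function $\phi=\langle x\rangle$ satisfies
$$|\nabla\phi|\le1,\qquad|\Delta\phi|\le3,\qquad \operatorname{Hess}\phi\ge\langle x\rangle^{-3},\qquad\Delta^2\phi=-15\langle x\rangle^{-7}.$$
The operator $M=\nabla\phi\cdot D+\frac12\Delta\phi$ is skew-symmetric on $H^1$, and
$$[D_j,M]=\sum_l(\partial_j\partial_l\phi)D_l-i\sum_l(\partial_l\phi)(\partial_jA_l-\partial_lA_j)+\tfrac12\partial_j\Delta\phi .$$
Since $\operatorname{Re}\langle D_ju,MD_ju\rangle=0$, we obtain
$$\operatorname{Re}\langle f+k^2u,Mu\rangle=\operatorname{Re}\sum_j\langle D_ju,[D_j,M]u\rangle\ge p^2-Cpq. \tag{10}$$
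Here the magnetic term is bounded using (1), and the last term of the commutator contributes $-\frac14\int(\Delta^2\phi)|u|^2\ge0$.

The number $\langle u,Mu\rangle$ is purely imaginary, so its modulus is at most $\|u\|\,\|Du\|$. Also $\langle f,u\rangle=\|Du\|^2-k^2\|u\|^2$. Therefore
$$\begin{aligned}\big|\operatorname{Re}\langle k^2u,Mu\rangle\big|&\le2|k|(\operatorname{Im}k)\|u\|\,\|Du\|\\&\le(\operatorname{Im}k)\big(\|Du\|^2+|k|^2\|u\|^2\big)=-\operatorname{Im}\big(\bar k\langle f,u\rangle\big)\le|k|Fq .\end{aligned}$$
With $Q=p+|k|q$, inequality (10) now gives $p^2\le C(pq+FQ)$. Pairing the equation for $u$ with $\langle x\rangle^{-3}u$ gives $|k|^2q^2\le p^2+3pq+Fq$. Hence $Q^2\le C(q+F)Q$.

Since $\|Vu\|_{3/2}\le Cq$ and $q\le Q/|k|$, we conclude that
$$Q\le C\|(H-k^2)u\|_{3/2}+CQ/|k| .$$
For large $|k|$ the last term is absorbed. Finally, $\|\nabla u\|_{-3/2}\le p+Cq$. ∎

Put $T=WR_0$. By (9) and Lemma 1,
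$$T:X_0\to X_1,\qquad T:X_1\to X_2,\qquad T':X_1\to X_1,\qquad T'':X_2\to X_0. \tag{11}$$
The next lemma follows Agmon's argument [Ag].

**Lemma 3.** *For every real $k$, the operator $1+T(k)$ is invertible on $X_1$.*

*Proof.* By (A), $R_0(k)$ maps $X_1$ into $H^2_{-\alpha}$, which embeds compactly in $Y_1$. So $T(k)$ is compact on $X_1$, and it suffices to prove injectivity. Suppose that $h\in X_1$ and $h+T(k)h=0$. Put $u=R_0(k)h$. Then $h=-Wu$, so it is enough to show that $u=0$.

Let $k=0$. By (A), $u\in H^2_{-b}$ for every $b>1/2$. Thus $u=0$ by (2).

Let $k\ne0$. The number $\langle u,h\rangle=-\langle u,Wu\rangle$ is real, because $W$ is symmetric on $C_c^\infty$, which is dense in $Y_1$. Since $\alpha+1>3/2$, the Fourier transform $\hat h(\xi)=\int e^{-ix\cdot\xi}h\,dx$ is continuous and lies in $H^1$. Moreover,
$$0=\operatorname{Im}\langle R_0(k)h,h\rangle=\iint\frac{\sin k|x-y|}{4\pi|x-y|}\,h(y)\overline{h(x)}\,dx\,dy=\frac{k}{16\pi^2}\int_{S^2}|\hat h(k\theta)|^2\,d\theta .$$
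Thus $\hat h$ vanishes on the sphere $|\xi|=|k|$. Hardy's inequality in the radial variable gives $\hat h/(|\xi|^2-k^2)\in L^2$.

The functions $(-\Delta-k^2\mp i\delta)^{-1}h$ are therefore bounded in $L^2$ as $\delta\downarrow0$. For the appropriate sign they converge to $u$ in $L^2_{-\alpha}$, so $u\in L^2$. Since $-\Delta u=k^2u+h$, we get $u\in H^2$ and $Hu=k^2u$. By (B), $u=0$. ∎

**Proof of the proposition.** By Lemma 3 and continuity, there is $\varepsilon>0$ such that $1+T(k)$ has a uniformly bounded inverse on $X_1$ in the rectangle $|\operatorname{Re}k|\le k_0$, $0\le\operatorname{Im}k\le\varepsilon$.

It follows that $H$ has no eigenvalue $k^2\in[-\varepsilon^2,0)$. Indeed, an eigenfunction $u$ would give the nonzero vector $(-\Delta-k^2)u=-Wu\in X_1$ in the kernel of $1+T(k)$. So $R(k)$ exists and is analytic, as an operator from $L^2$ to $H^2$, in the strip $0<\operatorname{Im}k<\varepsilon$. In this strip,
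$$G:=(1+T)^{-1}=1-WR,\qquad R=R_0G .$$

The formula $G=1-WR$ shows that $G$ preserves $X_1$. With Lemma 2 and (9), it also bounds $G$ on $X_1$ uniformly for $|k|\ge k_0$. The remaining $k$ lie in the rectangle. By Lemma 3, $G$ is continuous up to the real axis. Thus $G:X_1\to X_1$ on $0\le\operatorname{Im}k<\varepsilon$. By (11), the identities $G=1-GK$ and $G=1-KG$ with $K=T$ then give
$$G:X_0\to X_0,\qquad G:X_2\to X_2 ,$$
again up to the real axis.

We now differentiate in the open strip and keep track of the weights, as in [JK, KK12]. By (11),
$$G'=-GT'G:X_1\to X_1,\qquad G''=-GT''G+2GT'GT'G:X_2\to X_0 .$$
By (9) and Lemma 1, every term in
$$R=R_0G,\qquad R'=R_0'G+R_0G',\qquad R''=R_0''G+2R_0'G'+R_0G''$$
maps $X_2\to Y_2$, uniformly and continuously up to the real axis. Letting $\operatorname{Im}k\downarrow0$, we see that the boundary value of $R$ is $C^2$ and satisfies the same bounds. Since $X_2=L^2_\sigma$ and $Y_2=H^1_{-\sigma}$, this is the proposition. ∎

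## References

- **[Ag]** S. Agmon, Spectral properties of Schrödinger operators and scattering theory, *Ann. Scuola Norm. Sup. Pisa* (4) 2 (1975), 151–218.
- **[BB]** J.-M. Bouclet, N. Burq, Sharp resolvent and time decay estimates for dispersive equations on asymptotically Euclidean backgrounds, arXiv:1810.01711.
- **[CCV]** F. Cardoso, C. Cuevas, G. Vodev, High frequency resolvent estimates for perturbations by large long-range magnetic potentials and applications to dispersive estimates, arXiv:1111.4839.
- **[DA]** P. D'Ancona, On large potential perturbations of the Schrödinger, wave and Klein–Gordon equations, arXiv:1706.04840.
- **[EGS]** M. B. Erdoğan, M. Goldberg, W. Schlag, Strichartz and smoothing estimates for Schrödinger operators with almost critical magnetic potentials in three and higher dimensions, *Forum Math.* 21 (2009), 687–722.
- **[FV]** L. Fanelli, L. Vega, Magnetic virial identities, weak dispersion and Strichartz inequalities, *Math. Ann.* 344 (2009), 249–278.
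- **[HSS]** W. Hunziker, I. M. Sigal, A. Soffer, Minimal escape velocities, *Comm. Partial Differential Equations* 24 (1999), 2279–2295.
- **[JK]** A. Jensen, T. Kato, Spectral properties of Schrödinger operators and time-decay of the wave functions, *Duke Math. J.* 46 (1979), 583–611.
- **[KK10]** A. Komech, E. Kopylova, Weighted energy decay for 3D Klein–Gordon equation, arXiv:1003.3799.
- **[KK12]** A. Komech, E. Kopylova, Weighted decay for magnetic Schrödinger equation, arXiv:1204.1731.
- **[KK15]** A. Komech, E. Kopylova, Weighted energy decay for magnetic Klein–Gordon equation, *Appl. Anal.* 94 (2015), 218–232; arXiv:1309.1759.
- **[Ko]** E. Kopylova, On dispersion decay for 3D Klein–Gordon equation, *Discrete Contin. Dyn. Syst.* 38 (2018), 5765–5780.
- **[KT]** H. Koch, D. Tataru, Carleman estimates and absence of embedded eigenvalues, *Comm. Math. Phys.* 267 (2006), 419–449.
- **[LLST]** A. Larraín-Hubach, Y. Li, J. Shapiro, J. Tiller, Resolvent bounds for repulsive potentials, arXiv:2502.05614.
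- **[LSV]** A. Larraín-Hubach, J. Shapiro, G. Vodev, Resolvent estimates for the Schrödinger operator with $L^\infty$ electric and magnetic potentials and applications to the local energy decay, arXiv:2604.09936.
- **[Mo]** C. S. Morawetz, Time decay for the nonlinear Klein–Gordon equation, *Proc. Roy. Soc. London Ser. A* 306 (1968), 291–296.
- **[Vo]** G. Vodev, Local energy decay of solutions to the wave equation for nontrapping metrics, *Ark. Mat.* 42 (2004), 379–397.
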